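# Complex surfaces with split tangent bundle

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a compact complex surface whose cotangent bundle is a sum $L\oplus M$ of two line bundles. The main result of Beauville's paper [B], Theorem C, says that either the splitting comes from a product decomposition of the universal covering, or $X$ is a diagonal Hopf surface. The proof in [B] runs through the Enriques–Kodaira classification. It uses the Aubin–Yau theorem, the theory of elliptic fibrations, Inoue's theorem on surfaces of class $VII_0$, and the description of Hopf surfaces by Kodaira and Kato.

This note gives a proof which uses none of these results and treats Kähler and non-Kähler surfaces together. Its main tools are Riemann–Roch, Serre duality and textbook facts on scalar elliptic and parabolic operators. Any hermitian metric on $X$ defines a degree for line bundles, and there are three cases:

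*a*) One summand has degree $\ge 0$. A scalar equation then gives a transverse metric of constant curvature, and the covering splits.

*b*) Both degrees are negative and $c_2\neq0$. Riemann–Roch gives three vector fields, which define a fibration, and the covering splits.

*c*) Both degrees are negative and $c_2=0$. Riemann–Roch gives an affine structure, and Stokes' formula identifies its developing map.

The Kähler case has been extended to higher dimension by Brunella, Pereira and Touzet [B-P-T], using leafwise Poincaré metrics, and to two integrable summands of any rank in [O], using Ivashkovich's extension theorem. For non-Kähler surfaces the only proofs I know, in [B] and through [K-O], rely on the classification.

Several of the ideas below are borrowed. The argument of §2 is a rank two instance of the method of Hitchin [H] and Simpson [S], where the equation reduces to that of Kazdan and Warner [K-W]. It is combined with Bott's vanishing theorem [B-B], as in [B], and with an integration by parts found in [D]. On Kähler manifolds such transverse metrics were constructed by Touzet [To]; on non-Kähler surfaces, Hermite–Einstein metrics are used in a similar spirit in [L-Y-Z] and [Te]. The statement of §3 is a case of Fried's theorem on similarity manifolds [F], as generalized by Alexandre [A2]; we prove it with the heat kernel. (An earlier analytic proof of Fried's theorem, which I have not seen, is mentioned in [A1], §3.) None of these results is assumed here.

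As a by-product, §2 gives Theorem B of [B] without Simpson's theorem. Theorem A of [B], on Kähler–Einstein manifolds, is neither used nor reproved.

## 1. The degree of a line bundle

**(1.1)** Throughout, $X$ is a compact connected complex manifold of dimension $n\ge2$, $\widetilde X$ is its universal covering, and $\Gamma=\pi_1(X)$. Bundles and forms on $X$ keep their names when pulled back to $\widetilde X$.

We fix a hermitian form $\omega$ on $X$, *arbitrary if $n=2$* and Kähler if $n>2$. (The case $n>2$ serves only for Theorem B.) For a $(2,2)$-form $\sigma$ we write $\int\sigma$ for $\int_X\sigma\wedge\omega^{n-2}$. This vanishes when $\sigma$ is $\partial$- or $\bar\partial$-exact.

Let $\Lambda$ be the trace with respect to $\omega$. We recall two pointwise inequalities:

– if $\xi$ is a real $(1,1)$-form with $\Lambda\xi=0$, then $\xi^2\wedge\omega^{n-2}\le0$, with equality only where $\xi=0$;

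– if $\psi$ is a $(2,0)$-form, then $\psi\wedge\bar\psi\wedge\omega^{n-2}\ge0$, with equality only where $\psi=0$.

**(1.2)** The operator $P=\Lambda\, i\partial\bar\partial$ on real functions has the symbol of a Laplacian, hence index $0$. By the maximum principle its kernel consists of the constants, and its image contains no non-zero constant. Thus $C^\infty(X,\mathbf R)=\operatorname{Im}P\oplus\mathbf R$.

Let $N$ be a holomorphic line bundle. The curvature of a metric on $N$ is $\Theta=-i\partial\bar\partial\log\|s\|^2$, where $s$ is a local holomorphic generator; it represents $2\pi c_1(N)$. By the above, $N$ has a metric for which $\Lambda\Theta$ is constant, and this constant is unique. We call it the *degree* of $N$ (it is Gauduchon's degree [G], up to a positive factor). It is additive under tensor products.

**(1.3)** *If $N$ has a non-zero section $s$, then $\deg N\ge0$; if moreover $\deg N=0$, then $N$ is trivial.*

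Indeed $P\log\|s\|^2=-\deg N$ where $s\ne0$, and the left-hand side is $\le0$ at a maximum of $\|s\|$. If $\deg N=0$, the strong maximum principle shows that the set where $\|s\|$ is maximal is open as well as closed, so $s$ has no zero.

**(1.4)** *For every constant $\delta\ge0$ and every smooth function $k>0$, the equation $Pu=\delta(ke^u-1)$ has a smooth solution.*

This is the method of sub- and supersolutions. Choose constants $u_-\le u_+$ with $ke^{u_-}\le1\le ke^{u_+}$. Choose $C>0$ so large that $F(u)=Cu-\delta(ke^u-1)$ is increasing in $u\in[u_-,u_+]$. By the maximum principle, $C-P$ is invertible and its inverse preserves inequalities. Hence $u\mapsto(C-P)^{-1}F(u)$ is an increasing self-map of the set of smooth functions with values in $[u_-,u_+]$. The iterates of $u_-$ increase, and are bounded in every $W^{2,p}$ with $p<\infty$. Their limit is a solution, which is smooth by elliptic regularity.

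## 2. Summands of non-negative degree

In this section we assume given a decomposition $\Omega^1_X=L\oplus M$, with $L$ of rank one. Given a metric on $L$ and a local holomorphic generator $\theta$ of $L$, we put
$$\|\theta\|^2=e^{-\varphi},\qquad \Theta=i\partial\bar\partial\varphi,\qquad \eta=ie^{\varphi}\,\theta\wedge\bar\theta,\qquad \psi=d\theta+\partial\varphi\wedge\theta .$$
Replacing $\theta$ by $g\theta$ replaces $\psi$ by $g\psi$. So $\eta$ and $e^\varphi\psi\wedge\bar\psi$ are global forms on $X$. Note that $\eta^2=0$ and $\Lambda\eta>0$.

**Lemma 2.1.** *We have $\int\Theta^2=0$.*

*Proof*: The component of $d\theta$ in the summand $M\otimes L$ of $\Omega^2_X$ is $\nu\wedge\theta$, with $\nu$ a local holomorphic section of $M$. Write $\partial\varphi=h\theta+\tau$, with $\tau$ a smooth section of $M$. The component of $\psi$ in $M\otimes L$ is then $\sigma\wedge\theta$, where $\sigma=\nu+\tau$. Hence $\sigma$ does not depend on $\theta$, and is a global $(1,0)$-form. The form $\Theta+i\bar\partial\sigma=-i\,\bar\partial h\wedge\theta$ has square zero, so $\Theta^2$ is $\bar\partial$-exact. ∎

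We say that $L$ is *Riemannian* if there are a simply connected Riemann surface $U$ with a hermitian metric, and a holomorphic submersion $f:\widetilde X\to U$, such that $f^*\Omega^1_U=L$ inside $\Omega^1_{\widetilde X}$ and the pull-back of the metric is $\Gamma$-invariant.

**Proposition 2.2.** *If $\delta=\deg L$ is $\ge0$, then $L$ is Riemannian. One can take for $U$ the Euclidean plane $\mathbf C$ if $\delta=0$, and the half-plane $\mathbf H$ with a metric of constant curvature $-2\delta$ if $\delta>0$.*

*Proof*: Start from a metric on $L$ with $\Lambda\Theta=\delta$. Multiplying it by $e^{-u}$ changes $\Theta$ into $\Theta+i\partial\bar\partial u$, and $\eta$ into $e^u\eta$. By (1.4) with $k=\Lambda\eta$, we can thus choose the metric so that
$$\Lambda(\Theta-\delta\eta)=0 .$$
Differentiating $\eta$ gives $i\bar\partial\eta=e^\varphi\theta\wedge\bar\psi$, and then $i\partial\bar\partial\eta=e^\varphi\psi\wedge\bar\psi+\Theta\wedge\eta$. Therefore
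$$I:=-\int\Theta\wedge\eta=\int e^\varphi\psi\wedge\bar\psi\ \ge0 .$$
Lemma 2.1 now gives $\int(\Theta-\delta\eta)^2=2\delta I\ge0$. By (1.1) this forces $\Theta=\delta\eta$. Then $I=-\delta\int\eta^2=0$, so $\psi=0$.

In particular $\theta\wedge d\theta=0$, so by Frobenius we may take $\theta=dx$ for a local coordinate $x$. The equation $\psi=0$ says that the real function $\varphi$ depends only on $x$. The equation $\Theta=\delta\eta$ reads $\varphi_{x\bar x}=\delta e^\varphi$, which says that $e^\varphi|dx|^2$ has constant curvature $-2\delta$.

Thus the tensor $e^\varphi|\theta|^2$ is locally the pull-back of the metric of $U$ by a holomorphic submersion. The germ of such a submersion is unique up to a holomorphic isometry of $U$. It therefore continues along every path, and defines the required map $f$ on $\widetilde X$. ∎

**Theorem B.** *Let $(X,\omega)$ be a compact Kähler manifold. Suppose that $T_X=E_1\oplus\dots\oplus E_n$, where the $E_j$ are line bundles with $c_1(E_j)\cdot\omega^{n-1}<0$. Then there is an isomorphism $\widetilde X\to\mathbf H^n$ which takes $E_j$ to the tangent bundle of the $j$-th factor.*

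*Proof*: The case $n=1$ is classical. For $n\geq 2$, the summands $E_j^*$ of $\Omega^1_X$ have positive degree, so Proposition 2.2 gives maps $f_j:\widetilde X\to\mathbf H$. The map $(f_1,\dots,f_n)$ is étale. It pulls back the product metric to a $\Gamma$-invariant, hence complete, metric. So it is a covering of $\mathbf H^n$, and therefore an isomorphism. ∎

## 3. Fried's theorem

**Proposition 3.1.** *Let $X$ be a compact complex surface and $D=(x,y):\widetilde X\to\mathbf C^2$ an étale holomorphic map. Assume that for all $\gamma\in\Gamma$*
$$\gamma^*dx=\lambda_\gamma\,dx,\qquad\gamma^*dy=\mu_\gamma\,dy,\qquad|\lambda_\gamma|^2=e^{a\ell(\gamma)},\qquad|\mu_\gamma|^2=e^{b\ell(\gamma)},$$
*where $\lambda_\gamma,\mu_\gamma$ are constants, $a,b>0$, and $\ell:\Gamma\to\mathbf R$ is a homomorphism. Then $D$ is an isomorphism onto $\mathbf C^2$ or onto the complement of a point.*

The idea is easiest to see when $a=b$. If $r$ is the flat distance to the boundary of $\widetilde X$, then $r^{-2}$ is locally a supremum of Newton kernels, hence subharmonic. Stokes' formula on $X$ forces it to be harmonic, hence equal to a single kernel. To allow $a\neq b$ we use heat kernels instead.

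*Proof*: **(3.2)** *The distance to the boundary.* For $t\in\mathbf R$, give $\mathbf C^2$ the norm
$$|v|_t^2=e^{-at}|v_1|^2+e^{-bt}|v_2|^2 .$$
For $p\in\widetilde X$, let $r(p,t)$ be the radius of the largest open $|\ |_t$-ball $B$ centred at $D(p)$ over which $D$ has a section $s$ through $p$. Recall that two sections over a connected set coincide if they agree at one point. If $r$ is infinite somewhere, $D$ has a global section and is an isomorphism. So assume $r$ finite everywhere.

There is a point $c\in\partial B$ across which $s$ does not extend. Otherwise $s$ would extend to a small ball around each point of $\partial B$. A non-empty intersection of two such balls is convex and meets $B$, so these extensions would glue to a section over a ball larger than $B$.

For such a point $c$ we have
$$r(q,t')\le|D(q)-c|_{t'}\quad\text{for all }q\in s(B),\ t'\in\mathbf R,\quad\text{with equality at }(p,t).\tag{$*$}$$
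Indeed, a section through $q$ over a ball $B'\ni c$ would agree with $s$ on the convex set $B\cap B'$, and so extend $s$ across $c$. By $(*)$ the function $r$ is upper semi-continuous. It is lower semi-continuous by its definition, hence continuous.

**(3.3)** *A subsolution of the heat equation.* On $\widetilde X\times\mathbf R$ put
$$H=ae^{at}\partial_x\partial_{\bar x}+be^{bt}\partial_y\partial_{\bar y}-\partial_t,$$
$$G_c=e^{-(a+b)t}\exp(-|D-c|_t^2),\qquad u=e^{-(a+b)t}\exp(-r^2).$$
Direct differentiation gives $HG_c=0$ for every $c\in\mathbf C^2$.

Since $r$ is positive and continuous, each point of $\widetilde X\times\mathbf R$ has a neighbourhood $W\times J$ such that $W\subset s(B)$ for all the sections $s$ attached to points of $W\times J$. By $(*)$, $u$ is the supremum on $W\times J$ of a family of functions $G_c$. A continuous supremum of solutions is a subsolution in the sense of distributions. (Here $u$ is the bounded pointwise limit of the smooth subsolutions $\frac1k\log\sum_{j\le k}\exp(kG_{c_j})$, for a sequence $(c_j)$ dense in the family.) Thus $Hu$ is a positive measure.

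**(3.4)** *This measure is zero.* For $t\le0$ we have $r(p,t)^2\ge e^{\min(a,b)|t|}\,r(p,0)^2$, and for all $t$ we have $u\le e^{-(a+b)t}$. Since $a,b>0$, the integrals
$$\int_{\mathbf R}u\,dt,\qquad A_1=a\int_{\mathbf R}e^{at}u\,dt,\qquad A_2=b\int_{\mathbf R}e^{bt}u\,dt$$
converge locally uniformly on $\widetilde X$.

The hypothesis on $\Gamma$ gives $r(\gamma p,t+\ell(\gamma))=r(p,t)$. Hence $\gamma^*A_1=|\mu_\gamma|^{-2}A_1$ and $\gamma^*A_2=|\lambda_\gamma|^{-2}A_2$. So the continuous form
$$\sigma=A_2\;i\,dx\wedge d\bar x+A_1\;i\,dy\wedge d\bar y$$
descends to $X$. Identifying currents of top degree with distributions by means of the form $i\,dx\wedge d\bar x\wedge i\,dy\wedge d\bar y$, we have
$$i\partial\bar\partial\sigma=\partial_x\partial_{\bar x}A_1+\partial_y\partial_{\bar y}A_2=\int_{\mathbf R}Hu\,dt .$$
To justify the last equality, test $Hu$ against $\chi(p)\,\zeta(t/N)$, where $\chi\ge0$ is a test function on $\widetilde X$ and $\zeta$ is a cut-off equal to $1$ near $0$ and decreasing in $|t|$. As $N\to\infty$, the term coming from $\partial_t$ is $O(1/N)$, and the equality follows by monotone and dominated convergence.

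Thus $i\partial\bar\partial\sigma$ is a positive measure on the compact surface $X$. Its mass is zero by Stokes' formula, so $Hu=0$. By parabolic regularity, $u$ is smooth.

**(3.5)** *Conclusion.* Let $p\in\widetilde X$, and let $c$ be attached to $(p,0)$ as in (3.2). The function $w=u-G_c$ has a local minimum, equal to $0$, at $(p,0)$. At that point $dw=0$, the real Hessian of $w(\cdot,0)$ is semi-positive, and $aw_{x\bar x}+bw_{y\bar y}=Hw=0$. So this Hessian vanishes. Taking logarithms, we see that $r(\cdot,0)^2$ and $|D-c|_0^2$ have the same $2$-jet at $p$.

The Hessian of $|D-c|_0^2$ in the coordinates $(x,y)$ does not depend on $c$. Fix one pair $(p,c)$. Then $r(\cdot,0)^2-|D-c|_0^2$ has zero Hessian everywhere and zero $1$-jet at $p$. Therefore
$$r(q,0)=|D(q)-c|_0\qquad\text{for all }q\in\widetilde X .$$
In particular $D$ omits $c$. For $v\ne c$, let $B_v$ be the ball of centre $v$ and radius $\frac13|v-c|_0$. The formula shows that every point of $D^{-1}(B_v)$ lies on a section over $B_v$. So $D$ is a covering of the simply connected space $\mathbf C^2\smallsetminus\{c\}$, hence an isomorphism onto it. ∎

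## 4. The surface case

**Theorem C.** *The tangent bundle of a compact complex surface $X$ is a sum of two line bundles if and only if $X$ is of one of the following types:*

a) *$\widetilde X=U\times V$, where $U$ and $V$ are simply connected Riemann surfaces, and $\Gamma$ acts diagonally, that is, through an action on each factor.*

b) *$\widetilde X=\mathbf C^2\smallsetminus\{0\}$, and $\Gamma\cong\mathbf Z\oplus\mathbf Z/m\mathbf Z$ $(m\ge1)$ has generators $(x,y)\mapsto(\alpha x,\beta y)$ and $(x,y)\mapsto(\lambda x,\mu y)$, where $0<|\alpha|\le|\beta|<1$ and $\lambda,\mu$ are primitive $m$-th roots of unity.*

*For any given splitting of $T_X$, the description of $\widetilde X$ can be chosen so that the summands lift to the two coordinate directions.*

In both cases $\Gamma$ preserves the coordinate directions, so $T_X$ splits. For the converse we fix a surface $X$ and a decomposition $\Omega^1_X=L\oplus M$ into line bundles, and begin with two preliminaries.

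**(4.1)** Distributions of rank one are integrable. So $X$ is covered by charts $(x,y)$ in which $dx$ generates $L$ and $dy$ generates $M$. The changes of charts are locally of the form $(x,y)\mapsto(x'(x),y'(y))$.

By Lemma 2.1 we have $L\cdot L=M\cdot M=0$. Since $K_X=L\otimes M$ and $c_2=L\cdot M$, it follows that $c_1^2=2c_2$. The Riemann–Roch formula and Serre duality, which hold on any compact complex surface ([B-P-V], I.5), thus give for every line bundle $N$
$$\chi(N)=\tfrac12\,N\cdot(N-L-M)+\tfrac14\,c_2,\qquad h^2(N)=h^0(L\otimes M\otimes N^{-1}).$$

The following lemma is Ehresmann's argument on complete connections [E].

**Lemma 4.2.** *If $L$ is Riemannian, then $X$ is of type* a)*, with $L=\Omega^1_U$ and $M=\Omega^1_V$.*

*Proof*: Let $f:\widetilde X\to U$ be as in §2, and consider on $\widetilde X$ the foliation defined by $M$, with local equation $dy=0$. Choose a metric on $M$ over $X$, and add $|dy|^2/\|dy\|^2$ to the pull-back of the metric of $U$. We get a $\Gamma$-invariant hermitian metric on $\widetilde X$. It is complete, so the leaves are complete for the induced metric.

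On each leaf $f$ is a local isometry, hence a covering of $U$, hence an isomorphism. Thus a fibre $V$ of $f$ meets every leaf exactly once, and transversally. Let $g:\widetilde X\to V$ be the projection along the leaves. It is given locally by holonomy, so it is a holomorphic submersion with $g^*\Omega^1_V=M$.

The map $(f,g):\widetilde X\to U\times V$ is étale and bijective, hence an isomorphism. In particular $V$ is connected and simply connected. The group $\Gamma$ preserves $L$ and $M$, so it permutes the fibres of $f$ and those of $g$. This means that it acts diagonally. ∎

## 5. Proof of Theorem C

**(5.1)** *A summand of non-negative degree*

If $\deg L\ge0$ or $\deg M\ge0$, the theorem follows from Proposition 2.2 and Lemma 4.2.

From now on we assume $\deg L=-a$ and $\deg M=-b$, with $0<a\le b$ (exchanging $L$ and $M$ if needed). By (1.3), the bundles $L$, $M$, $L\otimes M$ and $L^{2}\otimes M$ have no non-zero section. In particular *$X$ carries no non-zero holomorphic $1$-form or $2$-form.* The formulas of (4.1) give
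$$h^1(L)=h^1(M)=\tfrac14\,c_2,\qquad h^0(L^{-1})\ge\tfrac34\,c_2 .$$
So $c_2/4$ is a non-negative integer.

**(5.2)** *Negative degrees, $c_2>0$*

In this case $h^0(L^{-1})\ge3$. Write a section of $L^{-1}$ locally as $g\,\partial_x$. By (4.1), the expression $g_y\,dy\otimes\partial_x$ defines a global section of $M\otimes L^{-1}$. This bundle has degree $a-b\le0$, and it is not trivial since $L\cdot M\ne L\cdot L$. By (1.3) the section is zero, so $g$ depends only on $x$.

Take three linearly independent sections $g_j(x)\,\partial_x$. Their Wronskian $\det(g_j,g_j',g_j'')$ does not depend on the chart: multiplying the $g_j$ by $dx'/dx$ multiplies it by $(dx'/dx)^3$, and differentiating with respect to $x'$ divides it by the same factor. It is therefore a holomorphic function on $X$, hence a constant. This constant is non-zero because the $g_j$ are linearly independent.

It follows that $(g_1:g_2:g_3)$ is a holomorphic map $X\to\mathbf P^2$, whose differential has rank one everywhere and kills $\partial_y$. Its image is a curve, and it factors through a submersion of $X$ onto the normalization $C$ of that curve. Choose any hermitian metric on $C$ and lift the submersion to the universal coverings. This shows that $L$ is Riemannian, and Lemma 4.2 applies.

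**(5.3)** *Negative degrees, $c_2=0$*

Now $H^1(X,L)=H^1(X,M)=0$. Cover $X$ by bidiscs with coordinates $(x_j,y_j)$ as in (4.1). The forms $d\log(dx_j/dx_k)$ constitute a $1$-cocycle with values in $L$. So there are holomorphic sections $\tau_j$ of $L$ on the bidiscs such that
$$d\log(dx_j/dx_k)=\tau_k-\tau_j .$$
The $d\tau_j$ glue to a holomorphic $2$-form on $X$, which is zero by (5.1). Hence $\tau_j=dh_j$, where $h_j$ is a holomorphic function of $x_j$.

The forms $e^{h_j}dx_j$ are closed generators of $L$, and their ratios are locally constant. On $\widetilde X$ they yield a global generator $dx$ of $L$, with $\gamma^*dx=\lambda_\gamma\,dx$ for constants $\lambda_\gamma$. In the same way we get a generator $dy$ of $M$, with $\gamma^*dy=\mu_\gamma\,dy$. The map $D=(x,y):\widetilde X\to\mathbf C^2$ is étale.

Give $L$ and $M$ the metrics of (1.2), and consider on $\widetilde X$ the function
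$$h=\tfrac1a\log\|dx\|^2-\tfrac1b\log\|dy\|^2 .$$
The form $\xi=i\partial\bar\partial h=\frac1b\Theta_M-\frac1a\Theta_L$ on $X$ satisfies $\Lambda\xi=0$. It also satisfies $\int\xi^2=0$, because $L\cdot L=L\cdot M=M\cdot M=0$. So $\xi=0$ by (1.1). Moreover
$$\gamma^*h-h=\tfrac1a\log|\lambda_\gamma|^2-\tfrac1b\log|\mu_\gamma|^2$$
is constant, so $\partial h$ descends to a holomorphic $1$-form on $X$. This form is zero by (5.1), so the real function $h$ is constant. Therefore
$$\ell(\gamma):=\tfrac1a\log|\lambda_\gamma|^2=\tfrac1b\log|\mu_\gamma|^2 ,$$
and Proposition 3.1 applies. If $D$ is an isomorphism onto $\mathbf C^2$, then $X$ is of type a). Otherwise, after a translation, $D$ identifies $\widetilde X$ with $\mathbf C^2\smallsetminus\{0\}$. Each $\gamma$ acts by an affine map which preserves this set, so $\gamma(x,y)=(\lambda_\gamma x,\mu_\gamma y)$.

**(5.4)** *The group of the Hopf surface*

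It remains to describe $\Gamma$ in this last situation. It acts freely on the two punctured axes, so the characters $\gamma\mapsto\lambda_\gamma$ and $\gamma\mapsto\mu_\gamma$ are injective. It acts properly, so only finitely many elements satisfy $|\ell(\gamma)|\le1$. Hence $\operatorname{Ker}\ell$ is finite and $\ell(\Gamma)$ is discrete. Since $\widetilde X$ is not compact, $\Gamma$ is infinite, so $\ell(\Gamma)\cong\mathbf Z$.

The abelian group $\Gamma$ is thus isomorphic to $\mathbf Z\oplus\operatorname{Ker}\ell$. Both characters embed $\operatorname{Ker}\ell$ into $\mathbf C^*$. So this group is cyclic, of order $m$ say, and both characters send a generator to primitive $m$-th roots of unity. The generator of the factor $\mathbf Z$ with $\ell<0$ is $(x,y)\mapsto(\alpha x,\beta y)$ with $|\alpha|,|\beta|<1$. Exchanging $x$ and $y$ if necessary, we have $|\alpha|\le|\beta|$, and $X$ is of type b). ∎
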